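\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MTP}{\ensuremath{\mathrm{MTP}_2}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\spn}{span}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Finite-Sample Likelihood Ratio Testing of Total Positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a finite-sample calibration of the likelihood ratio test for multivariate total positivity of a Gaussian vector, a testing problem left open by Lauritzen, Uhler and Zwiernik. The critical value depends on the data and is obtained from a one-dimensional integral. With $n$ observations of $p$ variables, the test uses the whole sample, is valid for all $n\geq p$, and has size between $(1-2^{1-p})\alpha$ and $\alpha$. This is a special case of a result for any polyhedral cone of natural parameters in a regular exponential family with a density. A randomized version covers lattice families, and hence totally positive contingency tables and ferromagnetic Ising models. In large samples, both versions agree with a chi-square test with data-dependent degrees of freedom. For $n\geq p^2$, the Gaussian test attains the minimax detection rate against alternatives with nonpositive partial correlations. In large samples, the split likelihood ratio test and every valid likelihood ratio test with a fixed critical value need a signal which is larger by a factor of order $p$.\\

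\textbf{Keywords:} Total positivity, M-matrices, Exponential families, Polyhedral cones, Directional tests, Ising model, Power.
\end{abstract}

\tableofcontents

\section*{Introduction}
A density $f$ on a product of ordered sets is multivariate totally positive of order two (\MTP) if $f(x)f(y)\leq f(x\wedge y)f(x\vee y)$ for all $x,y$. The condition gained prominence in statistical physics with the work of \citet{FKG} and was developed as a notion of positive dependence by \citet{KR80}. A nondegenerate Gaussian vector is \MTP{} exactly when all its partial correlations are nonnegative (see \citealp{KR83}). More recently, the condition has been used as a shape constraint, because the constrained maximum likelihood estimator (MLE) selects a sparse graph without any tuning parameter. Estimation was studied by \citet{SH} and \citet{LUZ19} for Gaussian vectors, and by \citet{LUZ21} for binary vectors and Ising models.

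Less is known about how to check the assumption. \citet{LUZ19,LUZ21} left the testing problem open for the Gaussian and Ising models. For binary tables, \citet{BF} studied the likelihood ratio (LR) statistic in large samples. Its limit is a mixture of chi-squares whose weights depend on the unknown parameter, and this dependence is discontinuous. It is tempting to calibrate the test at independence, where all constraints are binding. We show that in the Gaussian model this leads to a size which tends to one with the dimension.

Valid tests can be built by other means, for instance by a Bonferroni correction over the constraints. A general likelihood-based solution is the split LR test of \citet{WRB}, who present the two problems above among its applications. That test estimates the alternative on one part of the sample and uses Markov's inequality on the other. It is valid for every sample size, but it is conservative (see \citealp{SD}). To our knowledge, no finite-sample calibration of the LR statistic itself has been available.

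Two lines of work are close to ours. The first compares the LR statistic with one chi-square whose degrees of freedom count the binding constraints. It was proposed for order restrictions by \citet{WD} and \citet{IH}. For a Gaussian mean with known covariance, its finite-sample validity was proved by \citet{AM}; see also \citet{CS}, and \citet{LBS} for recent asymptotic results. We use two techniques from \citet{AM}: conditioning on a face of the cone, and the monotone likelihood ratio of the length of the residual. The second line is that of directional tests for \emph{linear} hypotheses, which condition on the direction of the residual \citep{FM,Sk,DFRS}. These tests were applied to Gaussian graphical models by \citet{DRS}, and were shown to be exact in several Gaussian problems by \citet{HDS}.

In this paper we prove that the directional $p$-value, computed for the face selected by the constrained MLE, is valid for the whole cone at every sample size, in any regular exponential family with a Lebesgue density. This calibrates the LR test of Gaussian total positivity. For discrete data, a ray from the fitted value typically contains a single sample point, so that conditioning on it leaves nothing to test. We replace rays by random monotone lattice paths and obtain the same guarantee. We then show that the Gaussian test has optimal power, up to constants, in a setting where sample splitting and fixed critical values both fail.

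Section \ref{sec:setting} fixes the notation. Section \ref{sec:cont} treats continuous families, starting with two and three Gaussian variables, and Section \ref{sec:lattice} treats discrete ones. The tests of total positivity are written out in Section \ref{sec:examples} and their power is studied in Section \ref{sec:power}. The proofs for that section are in Appendices \ref{app:chi}, \ref{app:rate} and \ref{app:others}.

\section{The problem of testing total positivity: Setting and notation}\label{sec:setting}
We observe $T\in\R^k$ with density
\begin{equation}\label{eq:family}
f_\theta(t)=h(t)\,e^{\ip{\theta}{t}-\kappa(\theta)},\qquad \theta\in\Omega,
\end{equation}
with respect to Lebesgue measure (the continuous case) or counting measure on $\Z^k$ (the lattice case). The family is assumed regular and minimal: the natural parameter space $\Omega$ is open, and $T$ is not confined to a hyperplane. Let $\mathcal M$ be the interior of the convex hull of the support. We use the following facts \citep[Chapters 8 and 9]{BN}. The function $\kappa$ is smooth with positive definite Hessian. The mean map $\tau=\nabla\kappa$ is a diffeomorphism from $\Omega$ onto $\mathcal M$, and its inverse is the gradient of the convex conjugate $\kappa^*$. For $t\in\mathcal M$, the log-likelihood has compact superlevel sets.

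We test $H_0:\theta\in\C$ against all alternatives at a level $\alpha\in(0,1)$, where
\[
\C=\{\theta\in\R^k:\ip{a_i}{\theta}\leq0,\ i=1,\dots,l\}
\]
is a polyhedral cone which meets $\Omega$. The polar cone $\C^o$ is generated by the $a_i$. For a face $F$ of $\C$, the cone $N_F=\C^o\cap F^\perp$ has dimension $k-\dim F$. By concavity, a point $\theta\in\ri(F)\cap\Omega$ maximizes the likelihood over $\C\cap\Omega$ if and only if
\begin{equation}\label{eq:kkt}
T-\tau(\theta)\in N_F .
\end{equation}
The maximizer $\hat\theta$ is unique, and it exists whenever $T\in\mathcal M$. In the continuous case $T\in\mathcal M$ almost surely, and we take $h=0$ outside $\mathcal M$. Let $\hat F$ be the face whose relative interior contains $\hat\theta$. We define
\[
\hat\tau=\tau(\hat\theta),\qquad W=T-\hat\tau,\qquad d=k-\dim\hat F,\qquad
LR=2\{\kappa^*(T)-\ip{\hat\theta}{T}+\kappa(\hat\theta)\}.
\]
We write $Q_j(x)=\PP(\chi^2(j)\geq x)$ for $j\geq1$, and we set $Q_0\equiv1$.

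In our main example, $X_1,\dots,X_n$ are independent $\mathcal N_p(0,\Sigma)$ vectors with $n\geq p\geq2$, and $K=\Sigma^{-1}$. The matrix $S=n^{-1}\sum_iX_iX_i^T$ has a density on the positive definite matrices proportional to
\begin{equation}\label{eq:wishart}
\det(S)^{\nu/2}\exp\left\{-\tfrac n2\tr(KS)\right\},\qquad \nu=n-p-1 .
\end{equation}
This is (\ref{eq:family}) on the space of symmetric matrices, with the trace inner product and $\theta=-nK/2$. Total positivity is the hypothesis
\begin{equation}\label{eq:mtp}
H_0:\ K_{ij}\leq0\quad\text{for all } i\neq j .
\end{equation}
An unknown mean is handled by centering the data and replacing $n$ by $n-1$.

\section{Adaptive calibration for continuous families}\label{sec:cont}
\subsection{Two Gaussian variables}
Let $p=2$ and let $\hat\rho=S_{12}/\sqrt{S_{11}S_{22}}$. If $\hat\rho\geq0$, the data satisfy the constraint and we do not reject. If $\hat\rho<0$, the constrained MLE $\hat\Sigma$ is the diagonal part of $S$. By (\ref{eq:wishart}), given this diagonal and the event $\hat\rho<0$, the variable $|\hat\rho|$ has a density proportional to
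\[
(1-x^2)^{(n-3)/2}\exp\left\{nK_{12}\sqrt{S_{11}S_{22}}\;x\right\},\qquad 0<x<1 .
\]
The first factor is known. The second is unknown, but under $H_0$ it is nonincreasing. Dropping it can only increase the upper tail probabilities, so that
\[
\pi=\int_{|\hat\rho|}^1(1-x^2)^{(n-3)/2}dx\Big/\int_0^1(1-x^2)^{(n-3)/2}dx
\]
is a valid $p$-value.

\subsection{Three Gaussian variables}
For $p=3$, we move from the fitted matrix through the observed one along $S_r=\hat\Sigma+r(S-\hat\Sigma)$, and give the point $r$ the weight $r^{d-1}\det(S_r)^{(n-4)/2}$. Here $d$ is the number of pairs with $\hat K_{ij}=0$. The $p$-value is the fraction of the weight that lies beyond $r=1$.

If only $\hat K_{13}$ vanishes, then $\det(S_r)\propto1-r^2\hat\rho_{13\cdot2}^2$, and we get the two-sided $t$-test for this partial correlation. If only $\hat K_{13}$ and $\hat K_{23}$ vanish, then $\det(S_r)\propto1-r^2R^2$, where $R$ is the multiple correlation of the third variable with the other two. We get $(1-R^2)^{(n-2)/2}$, the $p$-value of an $F$-test. If $\hat K$ is diagonal, the weight is proportional to
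\[
r^2\left\{1-r^2(\hat\rho_{12}^2+\hat\rho_{13}^2+\hat\rho_{23}^2)+2r^3\hat\rho_{12}\hat\rho_{13}\hat\rho_{23}\right\}^{(n-4)/2}.
\]
The data decide which of these tests is performed, and the selected graph need not be the true one. We now show that no correction for this selection is needed.

\subsection{The general case}
In the continuous case of (\ref{eq:family}), set $\pi=1$ if $W=0$, and otherwise
\begin{equation}\label{eq:pval}
\pi=\frac{\int_1^\infty r^{d-1}h(\hat\tau+rW)\,dr}{\int_0^\infty r^{d-1}h(\hat\tau+rW)\,dr}.
\end{equation}
We need two lemmas. The first is the monotonicity argument of \citet{AM}, with an arbitrary function in place of the Gaussian density.

\begin{lemma}\label{lem:ray}
Let $N\subset\R^d$ be a measurable cone, $d\geq1$. Let $H\geq0$ be integrable on $N$, and let $\lambda>0$ be such that $r\mapsto\lambda(ry)$ is nonincreasing on $(0,\infty)$ for each $y\in N$. If $Y$ has a density on $N$ proportional to $H\lambda$, then
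\[
\PP\left(\frac{\int_1^\infty r^{d-1}H(rY)\,dr}{\int_0^\infty r^{d-1}H(rY)\,dr}\leq\alpha\right)\leq\alpha ,
\]
with equality if $\lambda$ is constant.
\end{lemma}
\begin{proof}
Given $Y/\|Y\|=u$, the length $\|Y\|$ has a density proportional to $g(\rho)\lambda(\rho u)$, where $g(\rho)=\rho^{d-1}H(\rho u)$. Since $H$ is integrable, $0<\int g<\infty$ almost surely, and we rescale $g$ to have integral one. The ratio in the statement equals $\bar G(\|Y\|)$, where $\bar G(x)=\int_x^\infty g$. This function is continuous and nonincreasing, so that $\{\bar G\leq\alpha\}=[c,\infty)$ for some $c>0$ with $\bar G(c)=\alpha$. We have
\[
\int_c^\infty g(\rho)\lambda(\rho u)\,d\rho\leq\alpha\lambda(cu),\qquad
\int_0^c g(\rho)\lambda(\rho u)\,d\rho\geq(1-\alpha)\lambda(cu).
\]
Thus $\|Y\|\geq c$ has conditional probability at most $\alpha$. If $\lambda$ is constant, both inequalities are equalities.
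\end{proof}

For a Gaussian mean with identity covariance, $\hat\tau$ and $W$ are orthogonal projections and are independent given the face. In general $\hat\tau$ lies on a curved surface and the two are dependent. The next lemma shows that the curvature does not enter the conditional law.

\begin{lemma}\label{lem:cond}
Let $F$ be a face of $\C$ with $\dim F<k$ and $\ri(F)\cap\Omega\neq\emptyset$, and let $\theta\in\Omega$. On the event $\hat F=F$, the conditional density of $W$ given $\hat\theta$, with respect to Lebesgue measure on $F^\perp$, is proportional to
\[
h(\hat\tau+w)\,e^{\ip{\theta}{w}},\qquad w\in N_F .
\]
Moreover, $w\mapsto h(\hat\tau+w)$ is almost surely integrable on $N_F$.
\end{lemma}
\begin{proof}
Let $L=\spn F$, with orthogonal projection $\Pi_L$. The map $\eta\mapsto\Pi_L\tau(\eta)$ on $L\cap\Omega$ is the gradient of the restriction of $\kappa$. It is therefore a diffeomorphism onto an open subset of $L$. Let $\vartheta$ be its inverse and let $D_F$ be the image of $\ri(F)\cap\Omega$.

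Put $s=\Pi_LT$. If $\hat F=F$, then $W\in L^\perp$ by (\ref{eq:kkt}), so that $s\in D_F$ and $\hat\theta=\vartheta(s)$. Conversely, if $s\in D_F$ and $w\in N_F$, then (\ref{eq:kkt}) shows that the constrained MLE at the point $\tau(\vartheta(s))+w$ is $\vartheta(s)$. Hence
\[
(s,w)\longmapsto\tau(\vartheta(s))+w
\]
is a bijection from $D_F\times N_F$ onto $\{\hat F=F\}$. It keeps the $L$-component equal to $s$, and for fixed $s$ it is a translation of the $L^\perp$-component. By Fubini's theorem it preserves Lebesgue measure. On $\{\hat F=F\}$, the pair $(s,W)$ thus has density $f_\theta(\tau(\vartheta(s))+w)$. Conditioning on $s$ is the same as conditioning on $\hat\theta$, which gives the first claim.

Now take a fixed parameter in $F\cap\Omega$ in place of $\theta$. The exponential factor no longer depends on $w$, and the joint density is integrable. This proves the second claim for Lebesgue almost every $s\in D_F$.
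\end{proof}

Our main result follows from the two lemmas.

\begin{proposition}[continuous families]\label{prop:cont}
For every $\theta\in\C\cap\Omega$,
\[
\PP_\theta(\pi\leq\alpha)\leq\alpha\,\PP_\theta(d\geq1),
\]
with equality if also $-\theta\in\C$. On $\{W\neq0\}$, the test $\{\pi\leq\alpha\}$ is a likelihood ratio test: it rejects when $LR\geq q$, for a critical value $q=q(\hat\theta,W/\|W\|,\alpha)$.
\end{proposition}
\begin{proof}
If $d=0$, then $W=0$ and we do not reject. Otherwise, condition on $\hat\theta$ and write $F=\hat F$. By Lemma \ref{lem:cond}, $W$ has a density on $N_F$ proportional to $H\lambda$, with $H(w)=h(\hat\tau+w)$ integrable and $\lambda(w)=e^{\ip{\theta}{w}}$. Since $\theta\in\C$ and $N_F\subset\C^o$, we have $\ip{\theta}{w}\leq0$ on $N_F$. Thus $\lambda$ is nonincreasing along rays, and Lemma \ref{lem:ray} gives
\[
\PP_\theta(\pi\leq\alpha\mid\hat\theta)\leq\alpha .
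\]
If also $-\theta\in\C$, then $\lambda\equiv1$ and equality holds. It remains to take expectations.

For the last statement, (\ref{eq:kkt}) shows that the constrained MLE equals $\hat\theta$ at every point $\hat\tau+\rho u$, where $u=W/\|W\|$ and $\rho\geq0$. While this point stays in $\mathcal M$, the LR statistic is a strictly convex function of $\rho$. Its derivative at $0$ vanishes, because $\nabla\kappa^*(\hat\tau)=\hat\theta$. It is therefore strictly increasing. We take for $q$ its value at the point $c$ from the proof of Lemma \ref{lem:ray}.
\end{proof}

\section{The case of discrete data}\label{sec:lattice}
Let $T$ take its values in $\Z^k$, and assume that $a_1,\dots,a_l\in\Z^k$. Fix a partition of $\C^o\setminus\{0\}$ into finitely many sets of the form
\[
\sigma=\{x_1v_1+\dots+x_ev_e:\ x_1,\dots,x_e>0\},
\]
where $v_1,\dots,v_e\in\Z^k\cap\C^o$ are linearly independent. Any triangulation of $\C^o$ into rational simplicial cones provides one. If the $a_i$ are linearly independent, we simply use their nonempty subsets.

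Set $\pi=1$ if $\hat\theta$ does not exist or $W=0$. Otherwise, find the set $\sigma$ which contains $W$, and let $V$ be the matrix with columns $v_1,\dots,v_e$. Write $W=Vx$ and define
\[
j=(\lceil x_1\rceil-1,\dots,\lceil x_e\rceil-1)^T,\qquad t_0=T-Vj,\qquad Y=j+\xi,
\]
where $\xi$ is uniform on $[0,1)^e$ and independent of the data. With integer parts taken coordinatewise, the $p$-value is
\begin{equation}\label{eq:plattice}
\pi=\frac{\int_1^\infty r^{e-1}h(t_0+V\lfloor rY\rfloor)\,dr}{\int_0^\infty r^{e-1}h(t_0+V\lfloor rY\rfloor)\,dr}.
\end{equation}
The path $r\mapsto t_0+V\lfloor rY\rfloor$ starts near $\hat\tau$ and passes through $T$ at $r=1$. All its steps lie in $\C^o$, which is the only property of a ray that we need.

\begin{proposition}[lattice families]\label{prop:lattice}
For every $\theta\in\C\cap\Omega$,
\[
\PP_\theta(\pi\leq\alpha)\leq\alpha\,\PP_\theta(\hat\theta\text{ exists and }W\neq0),
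\]
with equality if also $-\theta\in\C$.
\end{proposition}
\begin{proof}
Suppose that $\hat\theta$ exists and $W\neq0$. For $\eta\in\hat F$ we have $0=\ip{\eta}{W}=\sum_ix_i\ip{\eta}{v_i}$, with $x_i>0$ and $\ip{\eta}{v_i}\leq0$. Hence every $v_i$ belongs to $N_{\hat F}$. Consider the set of lattice points
\[
\Gamma=\{t_0+Vj':\ j'\in\Z_{\geq0}^e\},
\]
which contains $T$. Its elements satisfy
\[
t_0+Vj'-\hat\tau=V(x-j+j'),\qquad x-j\in(0,1]^e .
\]
This vector lies in $\sigma\subset N_{\hat F}$. By (\ref{eq:kkt}), the point $t_0+Vj'$ has the same constrained MLE as $T$. The construction applied to this point then returns the same $\sigma$, the integer vector $j'$, and the same $t_0$. The sets $\Gamma$ therefore form a partition of the lattice points at which $\hat\theta$ exists and $W\neq0$.

Given $T\in\Gamma$, the vector $Y$ has a density on $[0,\infty)^e$ proportional to $H\lambda$, where
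\[
H(y)=h(t_0+V\lfloor y\rfloor),\qquad \lambda(y)=\exp\Big\{\sum_i\lfloor y_i\rfloor\ip{\theta}{v_i}\Big\}.
\]
Since $\ip{\hat\theta}{v_i}=0$ for all $i$, the integral of $H$ equals $\exp\{\kappa(\hat\theta)-\ip{\hat\theta}{t_0}\}\sum_{t\in\Gamma}f_{\hat\theta}(t)$, which is finite. Since $\ip{\theta}{v_i}\leq0$, the function $\lambda$ is nonincreasing along rays. It is constant if $-\theta\in\C$. We apply Lemma \ref{lem:ray} and sum over the sets $\Gamma$.
\end{proof}

\begin{remark}
If $\C$ is a linear space, as for a log-linear model, the sets $\sigma$ can be built from the vectors of any integer basis of $\C^\perp$ and their negatives. We get an exact randomized goodness-of-fit test which needs neither a Markov basis \citep{DS} nor a Markov chain.
\end{remark}

\section{Examples}\label{sec:examples}
\subsection{Gaussian total positivity revisited}
Let $\hat K=\hat\Sigma^{-1}$ be the MLE under (\ref{eq:mtp}); algorithms are given by \citet{SH} and \citet{LUZ19}. Then $d$ is the number of pairs $i<j$ with $\hat K_{ij}=0$. By (\ref{eq:kkt}), $W=S-\hat\Sigma$ is nonpositive on these pairs and zero elsewhere, so that $\tr(\hat KW)=0$. If $\lambda_1\leq\dots\leq\lambda_p$ are the eigenvalues of $\hat KS$, it follows that $\sum_i\lambda_i=p$ and $LR=-n\sum_i\log\lambda_i$. For $W\neq0$, formula (\ref{eq:pval}) becomes
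\begin{equation}\label{eq:pgauss}
\pi=\frac{\int_1^{1/(1-\lambda_1)}r^{d-1}\prod_i\{1+r(\lambda_i-1)\}^{\nu/2}\,dr}
{\int_0^{1/(1-\lambda_1)}r^{d-1}\prod_i\{1+r(\lambda_i-1)\}^{\nu/2}\,dr}.
\end{equation}
It does not change when the variables are multiplied by positive constants.

\begin{proposition}[Gaussian total positivity]\label{prop:gauss}
For all $n\geq p\geq2$, the test $\{\pi\leq\alpha\}$ rejects with probability at most $\alpha$ under every $K$ satisfying (\ref{eq:mtp}), and with probability at least $(1-2^{1-p})\alpha$ under every diagonal $K$. If $n\geq p+2$, then
\begin{equation}\label{eq:closed}
\pi\leq Q_{2d}\left(\frac{n-p-1}{n}\,LR\right).
\end{equation}
In particular, the test is consistent against every fixed alternative.
\end{proposition}
\begin{proof}
The level follows from Proposition \ref{prop:cont}, with equality there for diagonal $K$. In that case the law of $S$ is invariant under sign changes of the variables. The $p-1$ off-diagonal entries in the first row of $S^{-1}$ are thus all negative with probability $2^{1-p}$, and so $\PP(d=0)\leq2^{1-p}$.

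For (\ref{eq:closed}) we may assume $W\neq0$. The function $x(r)=-\frac\nu2\sum_i\log\{1+r(\lambda_i-1)\}$ is convex and increases from $0$ to $\infty$. Its inverse $r(x)$ is concave with $r(0)=0$. Under the weight in (\ref{eq:pgauss}), the variable $x$ has a density proportional to
\[
x^{d-1}e^{-x}\cdot\{r(x)/x\}^{d-1}r'(x),
\]
and the second factor is nonincreasing. By Lemma \ref{lem:ray} on the half-line, $2x$ is stochastically smaller than $\chi^2(2d)$. Since $2x(1)=\nu LR/n$, we get (\ref{eq:closed}). Under a fixed alternative, $LR/n$ converges almost surely to twice the Kullback--Leibler distance to the null, which is positive. Hence $\pi\to0$.
\end{proof}

\subsection{Contingency tables and Ising models}
Consider a multinomial sample on a product of finite ordered sets, with positive cell probabilities $P(x)$. Fix a reference cell $x_0$, let $T$ list the counts in the other cells, and put $\theta_x=\log\{P(x)/P(x_0)\}$. Total positivity reads $\theta_x+\theta_y-\theta_{x\wedge y}-\theta_{x\vee y}\leq0$ for all $x,y$. These constraints have integer coefficients and $h$ is the multinomial coefficient. Proposition \ref{prop:lattice} gives a valid test for every $n$. In a $2\times2$ table with a negative sample association, (\ref{eq:plattice}) is the randomized $p$-value of Fisher's exact test \citep{To}, divided by the hypergeometric probability of a negative association.

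The Ising model $P(x)\propto\exp(\sum_i\theta_ix_i+\sum_{i<j}\theta_{ij}x_ix_j)$ on $\{0,1\}^p$ is \MTP{} exactly when all $\theta_{ij}\geq0$. Here $T$ lists the sample totals of the $x_i$ and the $x_ix_j$, and $h(t)$ is the number of samples of size $n$ with totals $t$. The vectors $v_i$ are the negative coordinate vectors of the pairs whose fitted total exceeds the observed one. Proposition \ref{prop:lattice} gives a valid test of ferromagnetism for all $n$ and $p$.

\section{Power comparison}\label{sec:power}
We first show that finite-sample validity costs nothing to first order, relative to the asymptotic test with data-dependent degrees of freedom.

\begin{proposition}\label{prop:chi}
Let $T$ be the sum of $n$ independent vectors from a fixed regular minimal exponential family, and let $\theta_0\in\C\cap\Omega$. In the continuous case, assume that $T$ has a bounded density under $\theta_0$ for some $n$. In the lattice case, assume that the differences of the support points of one summand generate $\Z^k$. Then, under any sequence $\theta_n=\theta_0+O(n^{-1/2})$,
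\[
\pi-Q_d(LR)\longrightarrow0\quad\text{in probability.}
\]
\end{proposition}

The assumptions hold in all the examples of Section \ref{sec:examples}. In particular, the randomization and the choice of triangulation have no effect in the limit.

We now return to the Gaussian model and let $p$ be large. Let $\mathcal K_p$ be the set of positive definite $K$ with $K_{ij}\geq0$ for all $i\neq j$, which means that all partial correlations are nonpositive. We measure the signal by
\[
\Delta(K)=\sum_{i=1}^p(K_{ii}\Sigma_{ii}-1)=\sum_{i=1}^p\frac{R_i^2}{1-R_i^2},
\]
where $R_i$ is the multiple correlation of the $i$th variable with the others. A member of $\mathcal K_p$ satisfies $H_0$ exactly when $\Delta=0$.

\begin{proposition}[detection rate]\label{prop:rate}
\begin{enumerate}
\item[(i)] Let $n\geq2p+2$ and let $K\in\mathcal K_p$ with $\Delta=\Delta(K)>0$. Then
\[
\PP_K(\pi>\alpha)\leq\frac{16}{n\Delta}+\frac8n+\frac2\alpha\exp\left\{-\frac{\alpha\,n\Delta}{32\,p\sqrt{1+p^2/n}}\right\}.
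\]
\item[(ii)] Let $p$ be even, $n\geq p$ and $0<c\leq1/8$. For every test of (\ref{eq:mtp}) with level $\alpha$, there is a $K\in\mathcal K_p$ with $n\Delta(K)\geq cp$ at which its power is at most $\alpha+\{\exp(e^c-1+4c^2)-1\}^{1/2}$.
\end{enumerate}
\end{proposition}

For $n\geq p^2$, the detection boundary is thus $n\Delta\asymp p$, and our test attains it. It has the same order as the boundary for testing the single point $\Sigma=I$ \citep{CM}.

We compare this with two other procedures. The first rejects when $LR$ exceeds a nonrandom constant $c_{n,p}$. The second is the split LR test. It computes any estimator $\tilde K$ from one part of the sample, and rejects when $L_0(\tilde K)/\sup_{H_0}L_0\geq1/\alpha$. Here $L_0$ is the likelihood of the other part, which contains a fixed fraction $\gamma\in(0,1)$ of the data.

\begin{proposition}\label{prop:others}
For even $p$, let $B=B_p$ be symmetric with nonnegative entries and zero diagonal, and assume that $\tr(B^2)/p\to\infty$ and $\tr(B^2)/p^2\to0$. Consider the alternative $K=I+B/\sqrt n$. Let first $n\to\infty$ and then $p\to\infty$.
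\begin{enumerate}
\item[(i)] The power of the test $\{\pi\leq\alpha\}$ tends to one.
\item[(ii)] The power of every test $\{LR>c_{n,p}\}$ with level $\alpha$ tends to zero.
\item[(iii)] The power of the split LR test tends to zero.
\end{enumerate}
Moreover, if $c_{n,p}$ is the $(1-\alpha)$-quantile of $LR$ under independence, then the size of $\{LR>c_{n,p}\}$ tends to one.
\end{proposition}

\section{Discussion}
We have shown that the LR test of Gaussian total positivity can be calibrated for every $n\geq p$, with a size that is essentially $\alpha$ and without searching for a least favorable distribution. Apart from the constrained MLE, the test needs one eigenvalue computation and one-dimensional quadrature. The argument uses only the exponential form of the density and the polyhedral form of the hypothesis. It therefore also covers other sign patterns of $K$, or ordered variances.

The results have some limits. When only one constraint is close to binding, $d=0$ about half of the time on the boundary of the null, and the test then uses only half of its level. The discrete test is randomized, and for the Ising model the evaluation of $h$ is a counting problem which is practical only for small $p$. Our optimality result concerns the class $\mathcal K_p$ and $n\geq p^2$. Finally, the constrained MLE exists as soon as $n\geq2$, but for $n<p$ the matrix $S$ has no density and the LR statistic is infinite, so that a different statistic is needed.

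\section{Appendix: The chi-square approximation}\label{app:chi}
\begin{proof}[Proof of Proposition \ref{prop:chi}]
By contiguity, it suffices to work under $\theta_0$. Let $\tau_1$ be the mean map of one summand, let $J=\nabla\tau_1(\theta_0)$, and let $\varphi$ be the $\mathcal N(0,J)$ density. Write $|x|^2=x^TJ^{-1}x$ and $Z_n=(T-n\tau_1(\theta_0))/\sqrt n$. Let $g_n$ be the density of $Z_n$, or $n^{k/2}$ times its probability function in the lattice case. The summands have all moments. The local limit theorems of \citet[Theorems 19.1, 19.2 and 22.1]{BR} then give
\begin{equation}\label{eq:llt}
\sup_x\,(1+|x|)^{k+1}\,|g_n(x)-\varphi(x)|\longrightarrow0,
\end{equation}
where in the lattice case $x$ runs over $(\Z^k-n\tau_1(\theta_0))/\sqrt n$.

With probability tending to one, $T\in\mathcal M$ and $\hat\theta$ exists. Since $\ip{W}{\hat\theta-\theta_0}\geq0$,
\[
\ip{\tau_1(\hat\theta)-\tau_1(\theta_0)}{\hat\theta-\theta_0}\leq n^{-1/2}\ip{Z_n}{\hat\theta-\theta_0}.
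\]
By convexity, and since $J$ is positive definite, the left side is at least a positive multiple of $\|\hat\theta-\theta_0\|\min(\|\hat\theta-\theta_0\|,1)$. Thus $\delta_n=\sqrt n(\hat\theta-\theta_0)=O_P(1)$. Put $b_n=\sqrt n\{\tau_1(\hat\theta)-\tau_1(\theta_0)\}$. Taylor expansions of $\tau_1$ and $\kappa^*$ give
\begin{equation}\label{eq:taylor}
Z_n=b_n+W/\sqrt n,\qquad b_n=J\delta_n+o_P(1),\qquad LR=|W|^2/n+o_P(1).
\end{equation}
With probability tending to one, every constraint which is active at $\hat\theta$ is active at $\theta_0$, so that $\theta_0\in\hat F$. We work on this event. Both $\theta_0$ and $\delta_n$ are then orthogonal to $N_{\hat F}$. It follows that, as a function of $w\in N_{\hat F}$ (with $\hat\tau+w\in\Z^k$ in the lattice case),
\begin{equation}\label{eq:prop}
h(\hat\tau+w)\propto g_n(b_n+w/\sqrt n).
\end{equation}
If $W=0$, then $\pi=Q_d(LR)=1$. We assume from now on that $W\neq0$.

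In the continuous case, put $u=W/|W|$. By (\ref{eq:prop}), $\pi$ is the fraction of the weight $\rho^{d-1}g_n(b_n+\rho u)$ which lies beyond $\rho=|W|/\sqrt n$. By (\ref{eq:llt}) and $b_n=O_P(1)$, replacing $g_n$ by $\varphi$ changes this weight by $o_P(1)$ in $L^1(0,\infty)$. Furthermore,
\[
\varphi(b_n+\rho u)=\varphi(b_n)\exp\{-\rho^2/2-\rho\,b_n^TJ^{-1}u\},\qquad
b_n^TJ^{-1}u=\ip{\delta_n}{u}+o_P(1)=o_P(1).
\]
Since $1/\varphi(b_n)=O_P(1)$, we get $\pi=Q_d(|W|^2/n)+o_P(1)$. The claim follows from (\ref{eq:taylor}) and the uniform continuity of $Q_1,\dots,Q_k$.

In the lattice case, $\sigma\subset N_{\hat F}$ gives $e\leq d$. If $e<d$, then by (\ref{eq:taylor}) the vector $Z_n$ is within $o_P(1)$ of $J\spn\hat F+\spn\sigma$, which is one of finitely many proper subspaces. By the central limit theorem, this has probability tending to zero. If $e=d$, put $u=VY/|VY|$. The vectors $VY-W$ and $t_0+V\lfloor rY\rfloor-\hat\tau-rVY$ are bounded by a constant which depends only on the triangulation. Also $t_0+V\lfloor rY\rfloor-\hat\tau\in N_{\hat F}$, so that (\ref{eq:prop}) applies. With $\rho=r|VY|/\sqrt n$, the previous argument is unchanged, except that the argument of $g_n$ and the cutoff $|W|/\sqrt n$ move by $O(n^{-1/2})$, uniformly in $\rho$. This does not affect the limit.
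\end{proof}

\section{Appendix: The detection rate}\label{app:rate}
We first show that the null weight along a ray cannot be too concentrated.

\begin{lemma}\label{lem:spread}
Let $d\geq1$ and $\nu>0$, and let $u_1,\dots,u_p$ have sum zero and not be all zero. Let $\rho$ have a density proportional to $\rho^{d-1}\prod_i(1+\rho u_i)^{\nu/2}$ on $(0,-1/\min_iu_i)$. Then the density of $\log\rho$ is at most $3\sqrt v$, where $v=3d+2d^2/\nu$.
\end{lemma}
\begin{proof}
The density of $\log\rho$ is proportional to $\exp\ell(\rho)$, with $\ell(\rho)=d\log\rho+\frac\nu2\sum_i\log(1+\rho u_i)$. This function tends to $-\infty$ at both ends of the interval, so it has an interior maximum $\rho_*$. Put $x_i=\rho_*u_i/(1+\rho_*u_i)<1$ and $\beta=2d/\nu$. The equation $\ell'(\rho_*)=0$ reads $\sum_ix_i=-\beta$, while $\sum_iu_i=0$ reads $\sum_ix_i/(1-x_i)=0$. Subtracting gives
\[
\sum_i\frac{x_i^2}{1-x_i}=\beta .
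\]
The $i$th term equals $(1-x_i)-2+(1-x_i)^{-1}$. Hence $1-x_i\leq2+\beta$ and $\sum_ix_i^2\leq\beta(2+\beta)$. We have $\log(1+z)\geq z-z^2$ for $z\geq-1/2$. For $0\leq t\leq1/2$, this gives
\[
\ell((1-t)\rho_*)-\ell(\rho_*)=d\log(1-t)+\frac\nu2\sum_i\log(1-tx_i)
\geq-t^2\Big(d+\frac\nu2\sum_ix_i^2\Big)\geq-t^2v .
\]
The density of $\log\rho$ is therefore at least $e^{-1/4}$ times its maximum on an interval of length at least $1/(2\sqrt v)$. The maximum is at most $2e^{1/4}\sqrt v\leq3\sqrt v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rate}(i)]
By scale invariance, we may assume that $K=I+E$, where $E$ has zero diagonal and nonnegative entries. Let
\[
A=\ip{\theta}{W}=\tfrac n2\tr\{K(\hat\Sigma-S)\},\qquad A_0=n\Delta/4 .
\]
We show that $A\geq A_0$ with high probability, and that acceptance is then unlikely.

The matrices $\hat\Sigma$ and $S$ have the same diagonal. The entries of $\hat\Sigma$ are nonnegative, because it is the inverse of a positive definite matrix with nonpositive off-diagonal entries. Hence $A\geq A'=-\frac n2\tr(ES)$. Let $\sigma_1,\dots,\sigma_p$ be the eigenvalues of $\Sigma$. Since $\sum_i1/\sigma_i=\tr K=p$,
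\[
\Delta=\sum_i(\sigma_i-1)=\sum_i\frac{(\sigma_i-1)^2}{\sigma_i},
\]
and in particular $\sigma_i\leq2+\Delta$. From $E\Sigma=I-\Sigma$ we get
\[
\EE A'=\frac{n\Delta}2,\qquad \mathrm{Var}(A')=\frac n2\sum_i(\sigma_i-1)^2\leq\frac n2\Delta(2+\Delta).
\]
By Chebyshev's inequality,
\begin{equation}\label{eq:cheb}
\PP_K(A<A_0)\leq\frac{16}{n\Delta}+\frac8n .
\end{equation}

If $A\geq A_0$, then $W\neq0$. Condition on $\hat\Sigma$ and on $U=W/\|W\|$. By Lemma \ref{lem:cond}, $\rho=\|W\|$ has a density proportional to $g(\rho)e^{b\rho}$, where $b=\ip{\theta}{U}$ and $A=b\rho$. Here $g$ is the density of Lemma \ref{lem:spread}, with the eigenvalues of $\hat KU$ as the $u_i$. Since $d\leq p^2/2$ and $\nu\geq n/2$, the bound of that lemma is at most $M=4p\sqrt{1+p^2/n}$.

Let $c$ be the upper $\alpha$-quantile of $g$, so that $\pi>\alpha$ means $\rho<c$. If $bc\leq A_0$, the event $\{\pi>\alpha,\ A\geq A_0\}$ is impossible. Suppose that $bc>A_0$, and put $c'=c\{1+\alpha/(2M)\}$. By Lemma \ref{lem:spread}, $g$ has mass at most $\alpha/2$ on $[c,c']$, and hence at least $\alpha/2$ beyond $c'$. Therefore
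\[
\PP_K(\rho<c\mid\hat\Sigma,U)\leq\frac{e^{bc}}{(\alpha/2)e^{bc'}}\leq\frac2\alpha\exp\left\{-\frac{\alpha A_0}{2M}\right\}.
\]
Adding this bound to (\ref{eq:cheb}) proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rate}(ii)]
We use the standard second moment method. Let $E$ be the adjacency matrix of a uniformly random perfect matching of $\{1,\dots,p\}$, and let $K=I+\varepsilon E$ with $\varepsilon=\sqrt{c/n}$. Then $K\in\mathcal K_p$ and $n\Delta(K)=np\varepsilon^2/(1-\varepsilon^2)\geq cp$. Let $L_E$ be the likelihood ratio of the sample with respect to $K=I$. For two matchings $E,E'$ with $N$ common edges, put $G=E+E'$. A Gaussian integral gives
\[
\EE_I[L_EL_{E'}]=\left\{\frac{(1-\varepsilon^2)^p}{\det(I+\varepsilon G)}\right\}^{n/2}.
\]
The union of two matchings is bipartite, so that the spectrum of $G$ is symmetric. It lies in $[-2,2]$, and $\tr(G^2)=2p+4N$. Since $4\varepsilon^2\leq1/2$,
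\[
-\log\det(I+\varepsilon G)=-\tfrac12\log\det(I-\varepsilon^2G^2)
\leq\tfrac12\tr(\varepsilon^2G^2+\varepsilon^4G^4)\leq\varepsilon^2(p+2N)+8p\varepsilon^4 .
\]
Thus $\EE_I[L_EL_{E'}]\leq\exp(cN+4c^2)$. For independent uniform matchings and $j\leq p/2$,
\[
\EE\binom Nj=\frac{\binom{p/2}{j}}{(p-1)(p-3)\cdots(p-2j+1)}\leq\frac1{j!},
\]
and so $\EE e^{cN}=\sum_j(e^c-1)^j\,\EE\binom Nj\leq\exp(e^c-1)$. The average $\bar L$ of $L_E$ over all matchings therefore satisfies $\EE_I\bar L^2\leq\exp(e^c-1+4c^2)$. Since $K=I$ belongs to the null, the average power of a test with level $\alpha$ is at most $\alpha+\EE_I|\bar L-1|\leq\alpha+(\EE_I\bar L^2-1)^{1/2}$.
\end{proof}

\section{Appendix: Fixed critical values and sample splitting}\label{app:others}
We use the classical local expansion (\citealp{Ch}; \citealp[Theorem 16.7 and its proof]{vdV}). Fix $p$ and a matrix $K_0$ satisfying (\ref{eq:mtp}), and let the true parameter be $K_n=K_0+B/\sqrt n$. Give the symmetric matrices the norm $\|M\|_0^2=\frac12\tr\{(K_0^{-1}M)^2\}$, and let $Z$ be standard Gaussian for this norm. Let $\mathcal T$ be the cone of matrices $M$ with $M_{ij}\leq0$ whenever $(K_0)_{ij}=0$. With $L$ the likelihood, we have jointly in distribution
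\begin{equation}\label{eq:chernoff}
LR\to\min_{M\in\mathcal T}\|Z+B-M\|_0^2,\qquad 2\log\frac{L(S^{-1})}{L(K_n)}\to\|Z\|_0^2 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:others}]
We have $n\Delta(I+B/\sqrt n)\to\tr(B^2)$, so that (i) follows from Proposition \ref{prop:rate}(i).

Put $m=p(p-1)/2$. At $K_0=I$, the $Z_{ij}$ with $i<j$ are independent standard normal variables. By the law of large numbers, the triangle inequality and $\tr(B^2)=o(m)$, the limit of $LR$ satisfies
\begin{equation}\label{eq:half}
\sum_{i<j}(Z_{ij}+B_{ij})_+^2=\left\{\tfrac12+o_P(1)\right\}m\qquad(p\to\infty).
\end{equation}
The same holds with $0$ or $\sqrt\gamma B$ in place of $B$.

Next, consider the null parameter $K_0$ for which $K_0^{-1}$ is block diagonal, with $p/2$ blocks equal to $\Psi=\left(\begin{smallmatrix}1&\varrho\\ \varrho&1\end{smallmatrix}\right)$, $0<\varrho<1$. By (\ref{eq:chernoff}) with $B=0$, the limit of $LR$ is a sum of $\binom{p/2}{2}$ independent terms, one for each pair of blocks. Each term is the squared Frobenius distance from a $2\times2$ standard Gaussian matrix to the cone generated by the four matrices $-\Psi^{1/2}e_ie_j^T\Psi^{1/2}$, where $e_1,e_2$ are the coordinate vectors. As $\varrho\to1$, the unit vectors $\Psi^{1/2}e_1$ and $\Psi^{1/2}e_2$ have the same limit, and the cone shrinks to a half-line. The squared distance from a standard Gaussian vector in $\R^4$ to a half-line has mean $7/2$, and
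\[
\frac72\binom{p/2}{2}=\left\{\frac78+o(1)\right\}m .
\]
By the law of large numbers, we can choose $\varrho=\varrho_p$ such that
\begin{equation}\label{eq:bad}
\lim_{p\to\infty}\liminf_{n\to\infty}\PP_{K_0}(LR>3m/4)=1 .
\end{equation}
A test with level $\alpha$ must therefore have $c_{n,p}>3m/4$ for large $p$ and then large $n$. Together with (\ref{eq:half}), this proves (ii). By (\ref{eq:half}) with $B=0$, the $(1-\alpha)$-quantile under independence is eventually smaller than $3m/4$. The last statement of the proposition then follows from (\ref{eq:bad}).

For (iii), let $K_n=I+B/\sqrt n$ and $D=2\log\{\sup_{H_0}L_0/L_0(K_n)\}$. We apply (\ref{eq:chernoff}) to the subsample, for which $B$ becomes $\sqrt\gamma B$. The limit of $D$ is
\[
\|Z\|_0^2-\sum_{i<j}(Z_{ij}+\sqrt\gamma B_{ij})_+^2=\left\{\tfrac12+o_P(1)\right\}m .
\]
If the split test rejects and $D>m/4$, then $L_0(\tilde K)/L_0(K_n)\geq e^{m/8}/\alpha$. This ratio has expectation one, because $\tilde K$ is independent of the subsample. By Markov's inequality, the power is at most $\PP(D\leq m/4)+\alpha e^{-m/8}$, which tends to zero.
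\end{proof}

\end{document}
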